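\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}

\begin{document}

\begin{abstract}
We prove that a positive HKT-Einstein metric on a compact hypercomplex manifold with an Euler field is Gauduchon if and only if it is invariant under the associated action of $SU(2)$, and that the Euler field is then Killing. It follows that in every dimension $4n\ge8$ a generic quaternionic Hopf manifold has positive first quaternionic Bott-Chern class but no such metric, and that the standard HKT-Einstein metric does not extend to these deformations. On compact quotients of eight-dimensional Swann bundles with compact base other than the round sphere, positivity of the class is sufficient for existence.
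\end{abstract}

\title{HKT-Einstein manifolds with an Euler field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A hyperhermitian metric is called HKT when the Bismut connections of its three hermitian structures agree \cite{HP,GP}. Such metrics play the role of K\"ahler metrics in hypercomplex geometry. The counterpart of a K\"ahler-Einstein metric is an \emph{HKT-Einstein metric}, an HKT metric for which the hyperhermitian part of the Chern-Ricci tensor equals $\lambda g$ \cite{BGV,FG}. On a compact manifold $\lambda\ge0$. The case $\lambda=0$ is that of balanced HKT metrics and belongs to the quaternionic Calabi problem \cite{AV}. If $\lambda>0$, the first quaternionic Bott-Chern class $c_1^{qBC}$ must be positive.

Bedulli, Gentili and Vezzoni expected further obstructions, as for Fano manifolds \cite[Section~6]{BGV}. Fusi and Gentili asked whether positivity of $c_1^{qBC}$ is sufficient \cite[Question~6.5]{FG}. Positive HKT-Einstein metrics have since been found on compact homogeneous hypercomplex manifolds \cite{FG,BM}, on locally conformally hyperK\"ahler manifolds \cite{GV}, where the metric is that of \cite{OPS}, and on circle bundles over 3-Sasakian manifolds \cite{Mar}. Consequences of the Einstein condition are derived in \cite{BFGV,GL}. We know of no earlier non-existence theorem for Gauduchon HKT-Einstein metrics on a manifold with $c_1^{qBC}>0$.

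The metrics just listed have a Lee form of constant length, and are therefore Gauduchon. Not every solution is of this kind: Brienza and Streets found a divergent sequence of non-Gauduchon HKT-Einstein metrics on the Hopf surface \cite{BS}.

Here we study the existence problem on manifolds with an \emph{Euler field}, a vector field whose Obata derivative is the identity. Hopf manifolds and quotients of Swann bundles are the basic examples. An Euler field comes with an action of $SU(2)$ rotating the complex structures. Theorem~\ref{main} says that a positive HKT-Einstein metric is Gauduchon exactly when it is $SU(2)$-invariant, and that the Euler field is then Killing. The dynamics of the Euler flow is thus an obstruction, and it is not detected by $c_1^{qBC}$.

We give two applications. Every linear quaternionic Hopf manifold $(\HH^n\setminus\{0\})/\langle A\rangle$ has $c_1^{qBC}>0$, but it has a positive Gauduchon HKT-Einstein metric only when $A$ is conjugate into $\RR^+\cdot Sp(n)$ (Theorem~\ref{hopf}). The standard metric does not deform to the other Hopf manifolds, even through non-Gauduchon metrics (Theorem~\ref{nodef}). For quotients of Swann bundles over compact four-manifolds, this failure occurs only over the round sphere (Theorem~\ref{eight}).

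\begin{rmrk}
Theorem~\ref{hopf} answers the question of Fusi and Gentili negatively for Gauduchon metrics, and equivalently for $SU(2)$-invariant metrics, in every dimension $4n\ge8$. It does not settle the question for arbitrary metrics. We do not exclude non-Gauduchon solutions on these Hopf manifolds beyond the range of Theorem~\ref{nodef}.
\end{rmrk}

\section{HKT-Einstein metrics and Euler fields}

Let $(M,J_1,J_2,J_3)$ be a connected hypercomplex manifold of dimension $4n$, with $J_1J_2=J_3$. We put $J_0=\mathrm{id}$. The indices $a,b$ run over $0,1,2,3$ and the indices $s,t$ over $1,2,3$. We set $\epsilon_0=1$ and $\epsilon_s=-1$, so that $J_a^2=\epsilon_a$. The Obata connection \cite{Ob}, the only torsion-free connection for which each $J_s$ is parallel, is denoted by $\nabla$, and its curvature by $R$.

\subsection{Volume forms and the Lee form}
A volume form $v$ determines a one form $\eta_v$ by $\nabla v=-2\eta_v\otimes v$. Then
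\begin{equation}\label{vol}
\eta_{e^{-2f}v}=\eta_v+df,\qquad 2d\eta_v=\tr R,\qquad \dv_vX=\tr\nabla X-2\eta_v(X).
\end{equation}

A hyperhermitian metric $g$ with fundamental forms $F_s=g(\cdot,J_s\cdot)$ is HKT when the three form $dF_s(J_s\cdot,J_s\cdot,J_s\cdot)$ is independent of $s$. We use the following results of Ivanov and Petkov \cite[Proposition~3.1, Lemma~3.2, Proposition~4.1]{IP}. The Lee form of an HKT metric is $\theta=-\eta$, where $\eta=\eta_{vol_g}$, and
\begin{equation}\label{ip}
d\eta(J_sX,J_sY)=d\eta(X,Y),\qquad Ric^\nabla=-d\eta.
\end{equation}
We write $V$ for the vector field dual to $\eta$ and put $V_a=J_aV$. The metric is \emph{Gauduchon} if $\dv V=0$.

\subsection{The Einstein equation}
For a one form $\alpha$, let $S\alpha$ be the symmetric tensor defined by
\[
S\alpha(X,X)=\sum_a(\nabla_{J_aX}\alpha)(J_aX).
\]
It is invariant under each $J_s$, and $Sdf$ is the quaternionic Hessian of $f$. If $Sdf$ is positive definite, it is an HKT metric \cite{GP}. In particular HKT metrics exist locally, so \eqref{ip} holds for every $\eta_v$ on every hypercomplex manifold.

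The Chern-Ricci form of an HKT metric with respect to $J_1$ is $\rho=-d(\eta\circ J_1)$, see \cite{FG,BS}. Hence
\[
\rho(X,J_1X)=(\nabla_X\eta)(X)+(\nabla_{J_1X}\eta)(J_1X),
\]
and the hyperhermitian part of the Chern-Ricci tensor is $\frac12S\eta$. We call an HKT-Einstein metric \emph{positive} if $\lambda>0$, and we always rescale it so that
\begin{equation}\label{ein}
g=S\eta.
\end{equation}
In this notation, $c_1^{qBC}(M)>0$ means that $S\eta_v$ is positive definite for some volume form $v$.

\subsection{Euler fields}
An \emph{Euler field} is a vector field $E$ such that $\nabla_XE=X$ for all $X$. The fields $E_a=J_aE$ satisfy $\nabla E_a=J_a$. Therefore $[E,E_s]=0$ and $[E_1,E_2]=-2E_3$, with cyclic permutations. On a compact manifold they generate an action of $\HH^*=\RR^+\times SU(2)$. Actions of this type are studied in \cite{PPS}. When they preserve an HKT metric they give the $D(2,1;-1)$ symmetry of \cite{MS,PS,OPS}. No relation between $E$ and the metric is assumed here.

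Our main result is

\begin{thrm}\label{main}
Let $M$ be a compact hypercomplex manifold with an Euler field $E$, and let $g$ be a positive HKT-Einstein metric on $M$. The following are equivalent:
\begin{itemize}
\item[a)] $g$ is Gauduchon;
\item[b)] $g$ is $SU(2)$-invariant, i.e. $E_1,E_2,E_3$ are Killing fields;
\item[c)] $E=-2\theta^\sharp$.
\end{itemize}
If they hold, then $E$ is a Killing field.
\end{thrm}

The isometry group of a compact manifold is compact, so we have

\begin{cor}\label{obstr}
If a compact hypercomplex manifold has an Euler field whose flow is not equicontinuous, then it has no positive HKT-Einstein metric which is Gauduchon or $SU(2)$-invariant.
\end{cor}

\section{Proof of the main result}

We begin with three identities which do not involve an Euler field.

\begin{prop}\label{lee}
An HKT metric satisfying \eqref{ein} obeys
\begin{equation}\label{divV}
\dv V=n-|\eta|^2,\qquad \dv V_s=0,\qquad \sum_a\nabla_{V_a}V_a=-V+\grad|\eta|^2.
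\end{equation}
\end{prop}

\begin{proof}
Put $C_X=\nabla_Xg$. This is a symmetric tensor invariant under each $J_s$. Since $\nabla$ is torsion-free,
\[
dF_s(J_sX,J_sY,J_sZ)=C_{J_sX}(Y,J_sZ)+C_{J_sY}(Z,J_sX)+C_{J_sZ}(X,J_sY).
\]
Replace $(X,Y,Z)$ by $(J_1X,Y,J_1Y)$ and put $c_a=C_{J_aY}(J_aY,X)$. The right side becomes $C_X(Y,Y)-c_1-c_0$ for $s=1$, and $c_2+c_3$ for $s=2$. The HKT condition therefore gives
\begin{equation}\label{hkt}
\sum_aC_{J_aY}(J_aY,X)=C_X(Y,Y).
\end{equation}
Let $e_1,\dots,e_{4n}$ be an orthonormal basis. By the definition of $\eta$ we have $\tr_gC_X=-4\eta(X)$, so the trace of \eqref{hkt} in $Y$ is $\sum_iC_{e_i}(e_i,X)=-\eta(X)$. For any one form $\alpha$,
\begin{equation}\label{sharp}
g(\nabla_X\alpha^\sharp,Y)=(\nabla_X\alpha)(Y)-C_X(\alpha^\sharp,Y).
\end{equation}
Taking the trace and using \eqref{vol}, we find
\begin{equation}\label{div}
\dv\alpha^\sharp=\tr_g\nabla\alpha-g(\eta,\alpha).
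\end{equation}

The trace of \eqref{ein} is $\tr_g\nabla\eta=n$, so \eqref{div} gives the first identity. The field $V_s$ is dual to $-\eta\circ J_s$, which is orthogonal to $\eta$. Hence $\dv V_s=-\frac12\sum_id\eta(e_i,J_se_i)$. By \eqref{ip} this sum changes sign when $e_i$ is replaced by $J_te_i$ with $t\ne s$, so it vanishes.

For the last identity, \eqref{sharp} and \eqref{hkt} give
\begin{align*}
\sum_ag(\nabla_{V_a}V_a,X)&=\sum_a\epsilon_a(\nabla_{V_a}\eta)(J_aX)-C_X(V,V)\\
&=\sum_a\epsilon_a(\nabla_{V_a}\eta)(J_aX)-2(\nabla_X\eta)(V)+X|\eta|^2.
\end{align*}
Write $\nabla\eta=\Sigma+\frac12d\eta$ with $\Sigma$ symmetric, and consider the first two terms of the last line. The contribution of $\Sigma$ is $-\sum_a\Sigma(J_aV,J_aX)$, which equals $-g(V,X)$ by \eqref{ein}. The contribution of $d\eta$ is $\frac12(1-3+2)d\eta(V,X)=0$ by \eqref{ip}.
\end{proof}

The failure of the fields $E_a$ to be Killing is measured by the four functions
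\[
w_0=\eta(E)-2n,\qquad w_s=\eta(E_s).
\]

\begin{lemma}\label{euler}
The local flows of the $E_a$ preserve $\nabla$ and commute with $S$, and $R(E_a,\cdot)=0$. If $g$ is an HKT metric satisfying \eqref{ein}, then
\begin{gather}
\dv E_a=-2w_a,\qquad \mathcal L_{E_a}\eta=dw_a,\qquad \mathcal L_{E_a}g=Sdw_a,\label{lie}\\
g(E,X)=2\eta(X)+\sum_adw_a(J_aX).\label{flat}
\end{gather}
\end{lemma}

\begin{proof}
From $\nabla E_a=J_a$ we get $\mathcal L_{E_a}J_s=J_sJ_a-J_aJ_s$. So the flow of $E_a$ changes $(J_1,J_2,J_3)$ by a constant rotation, which affects neither $\nabla$ nor $S$. Since $\nabla^2E_a=0$, the equation $\mathcal L_{E_a}\nabla=0$ reads $R(E_a,\cdot)=0$.

By \eqref{vol} it follows that $d\eta(E_a,\cdot)=0$. The three formulas in \eqref{lie} now follow from \eqref{vol}, Cartan's formula and \eqref{ein}, respectively. Using $d\eta(E_a,\cdot)=0$ once more, we obtain
\[
S\eta(E,X)=\sum_a(\nabla_{J_aX}\eta)(E_a)=\sum_a\bigl(dw_a(J_aX)-\epsilon_a\eta(X)\bigr).
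\]
This is \eqref{flat}, because $\sum_a\epsilon_a=-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
If all $w_a$ vanish, then Lemma~\ref{euler} shows that every $E_a$ is Killing and that $E=2V$. Then a), b), c) and the last assertion hold. Condition c) implies $w_s=2g(V,J_sV)=0$, and hence b) by \eqref{lie}. It remains to show that each of a) and b) forces all $w_a$ to vanish.

Assume b). Then $w_s=-\frac12\dv E_s=0$. Put $w=w_0$ and take $X=V$ in \eqref{flat} to get
\[
2n+w=2|\eta|^2+Vw.
\]
Together with \eqref{divV}, this gives
\[
\dv\bigl(e^{-w/2}V\bigr)=e^{-w/2}\Bigl(n-|\eta|^2-\frac12Vw\Bigr)=-\frac12\,we^{-w/2}.
\]
Since also $\dv E=-2w$, integration yields
\[
\int_Mw\bigl(1-e^{-w/2}\bigr)\,vol_g=0.
\]
The integrand is positive wherever $w\neq0$. Hence $w=0$.

Assume a). By \eqref{divV} we have $|\eta|^2=n$, all four fields $V_b$ are divergence-free, and $\sum_b\nabla_{V_b}V_b=-V$. Differentiating the constant $|\eta|^2$ along $E_a$ and using \eqref{lie}, we find
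\[
0=2Vw_a-(Sdw_a)(V,V)=2Vw_a-\sum_bV_bV_bw_a-Vw_a.
\]
Thus $\sum_bV_bV_bw_a=Vw_a$. Multiply by $w_a$ and integrate by parts:
\[
\sum_b\int_M(V_bw_a)^2\,vol_g=-\frac12\int_MV(w_a^2)\,vol_g=0.
\]
So every $dw_a$ vanishes on the quaternionic line spanned by $V$, and \eqref{flat} gives $g(E,V_b)=2\eta(V_b)$. For $b=0$ this says $2n+w_0=2n$, and for $b=s$ it says $w_s=0$. This proves Theorem~\ref{main}. \qed

\section{Quaternionic Hopf manifolds}

Give $\HH^n$ the hypercomplex structure defined by right multiplication by $-i,-j,-k$. Its Obata connection is the flat one. Let $r=|q|$, and let $dq$ be the Euclidean volume form. A matrix $A\in GL(n,\HH)$ is \emph{expanding} if $A^{-k}\to0$ as $k\to+\infty$. In this case
\[
M_A=(\HH^n\setminus\{0\})/\langle A\rangle
\]
is a compact hypercomplex manifold with Euler field $E=r\partial_r$. We call $A$ \emph{conformal} if it is conjugate to an element of $\RR^+\cdot Sp(n)$. The eigenvalues of a conformal matrix have equal moduli. So for $n\ge2$ an open dense set of expanding matrices consists of non-conformal ones.

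Let $g'$ and $g''$ be the restrictions of the Euclidean metric to the line $q\HH$ and to its orthogonal complement. Differentiating a radial function twice gives
\begin{equation}\label{radial}
Sd\bigl(u(\log r)\bigr)=r^{-2}\bigl((u''+2u')\,g'+4u'\,g''\bigr).
\end{equation}
The HKT metric
\begin{equation}\label{std}
g_0=Sd(2n\log r)=4nr^{-2}(g'+2g'')
\end{equation}
has volume form proportional to $r^{-4n}dq$, so it satisfies \eqref{ein}. It is invariant under $\RR^+\cdot Sp(n)$ and under the $E_a$. This is the metric of \cite{OPS,GV}, and we call it \emph{standard}.

\begin{prop}\label{pos}
For every expanding $A$ one has $c_1^{qBC}(M_A)>0$.
\end{prop}

\begin{proof}
Fix $c>\|A\|^2$, and fix $\varrho<1$ such that $\|A^{-k}\|\le C\varrho^k$ for $k\ge0$. Choose an integer $p\ge2$ with $c\varrho^p<1$ and put
\[
f=\Bigl(\frac r{1+r}\Bigr)^p,\qquad f_k=c^{-k}f\circ A^k,\qquad \phi=\sum_{k\in\mathbb Z}f_k.
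\]
We have $|\nabla^jf|\le C\min(1,r)^{p-j}$ for $j\le2$, and $|df|^2/f\le C\min(1,r)^{p-2}$. On a compact subset of $\HH^n\setminus\{0\}$, the $C^2$-norm of $f_k$ and the function $|df_k|^2/f_k$ are therefore $O(c^{-k}\|A\|^{2k})$ for $k\ge0$ and $O((c\varrho^p)^{|k|})$ for $k<0$. So $\phi$ is a positive $C^2$ function, and $\phi\circ A=c\phi$.

Write $\log f=u(\log r)$. Then $u'=p/(1+r)>0$ and $u''=-pr/(1+r)^2>-u'$. By \eqref{radial} we get $Sd\log f>0$, and hence $Sd\log f_k>0$ for all $k$. With $\mu_k=f_k/\phi$ we have
\[
\nabla d\log\phi=\sum_k\mu_k\nabla d\log f_k+\sum_k\mu_k(d\log f_k-d\log\phi)^2.
\]
Consequently $Sd\log\phi>0$.

Define $\kappa>0$ by $c^{2\kappa}=\det_\RR A$. The $C^2$ volume form $v=\phi^{-2\kappa}dq$ descends to $M_A$, and $S\eta_v=\kappa\,Sd\log\phi>0$. As $M_A$ is compact, the inequality persists for smooth volume forms which are $C^2$-close to $v$.
\end{proof}

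\subsection{Non-existence of HKT-Einstein metrics}

\begin{thrm}\label{hopf}
For an expanding $A\in GL(n,\HH)$ the following are equivalent:
\begin{itemize}
\item[a)] $M_A$ has a positive HKT-Einstein metric which is Gauduchon;
\item[b)] $M_A$ has a positive HKT-Einstein metric which is $SU(2)$-invariant;
\item[c)] $A$ is conformal.
\end{itemize}
For instance, if $n\ge2$ and $A=\mathrm{diag}(2,\dots,2,3)$, then $M_A$ has $c_1^{qBC}>0$ and no metric as in a) or b).
\end{thrm}

\begin{proof}
Conditions a) and b) are equivalent by Theorem~\ref{main}, and the standard metric shows that c) implies b).

Let $g$ be as in a), and lift it to $\HH^n\setminus\{0\}$. By Theorem~\ref{main} it is invariant under all dilations. Writing $vol_g=e^{-2\psi}dq$, we see that $\psi-2n\log r$ is dilation invariant, hence bounded. The matrix $B=(\det_\RR A)^{-1/(4n)}A$ preserves both $g$ and $dq$, so it preserves $\psi$. It follows that $|B^kq|/|q|$ is bounded independently of $q$ and of $k\in\mathbb Z$. Thus $B$ lies in a compact subgroup of $GL(n,\HH)$, and is conjugate to an element of $Sp(n)$.
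\end{proof}

Near the standard metric, no hypothesis on the solution is needed.

\begin{thrm}\label{nodef}
Let $A_j$ be expanding matrices converging to an expanding $A_0\in\RR^+\cdot Sp(n)$. Suppose that $M_{A_j}$ has a positive HKT-Einstein metric $g_j$, and that the lifts of the $g_j$ converge to $g_0$ smoothly on compact subsets of $\HH^n\setminus\{0\}$. Then $A_j$ is conformal for all large $j$.
\end{thrm}

\begin{proof}
For a metric satisfying \eqref{ein}, put $\Delta f=\tr_g\nabla df$. The trace of the last formula in \eqref{lie} is $2\dv E_s=4\Delta w_s$. Together with $d\eta(E_s,E_t)=0$, this gives
\begin{equation}\label{jac}
\Delta w_s=-w_s,\qquad E_1w_2-E_2w_1=-2w_3\quad\text{and cyclic permutations}.
\end{equation}

We claim that for $g_0$ on $M_{A_0}$ the system \eqref{jac} has only the zero solution. Let $\Delta_S$ be the Laplacian of the unit sphere, acting in the angular variables. From \eqref{std} we get
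\[
8n\Delta=r^2\Delta_{\RR^{4n}}+\sum_aE_a^2+2E=2E^2+4nE+\Delta_S+\sum_sE_s^2.
\]
The operators $E$, $\Delta_S$ and $\sum_sE_s^2$ commute and descend to $M_{A_0}$. For the cylindrical metric the first is skew-adjoint and the other two are self-adjoint. So the finite-dimensional complexified kernel of $\Delta+1$ has a basis of joint eigenfunctions. Let the eigenvalues of one of them be $\sqrt{-1}\,\tau$, $-k(k+4n-2)$ and $-\nu$, where $\tau\in\RR$, $k\ge0$ is an integer and $\nu\ge0$. The imaginary part of the eigenvalue equation gives $\tau=0$, and its real part is then
\[
k(k+4n-2)+\nu=8n.
\]
If $k=0$ then $\nu=0$, and if $k=1$ then $\nu=3$. Neither solves the equation. If $k\ge2$, the first term is at least $8n$, so $\nu=0$. Thus every solution of $\Delta w=-w$ is annihilated by the $E_s$. The first order equations in \eqref{jac} now prove the claim.

Let $w^j_s$ be the functions associated with $g_j$, and put $m_j=\max_s\sup|w_s^j|$. Suppose $m_j>0$ for infinitely many $j$. For large $j$ a fixed compact annulus meets every $A_j$-orbit, so $m_j$ is attained on it. By interior elliptic estimates, a subsequence of $(w_s^j/m_j)_{s=1,2,3}$ converges smoothly on compact sets to a non-zero $A_0$-invariant solution of \eqref{jac} for $g_0$. This contradicts the claim.

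Hence $m_j=0$ for large $j$. Then $g_j$ is $SU(2)$-invariant by \eqref{lie}, and Theorem~\ref{hopf} applies.
\end{proof}

\section{Swann bundles of dimension eight}

Let $U$ be a hypercomplex eight-manifold with an Euler field. We assume that the $E_a$ are the fundamental fields of a principal bundle $\pi:U\to N$ with group $\HH^*$ or $\HH^*/\{\pm1\}$, where $N$ is compact and connected. We call $U$ a \emph{Swann bundle}. The span of the $J_s$ descends to a rank three bundle $Q\subset\mathrm{End}\,TN$, which is the same as an oriented conformal structure on $N$. Every compact anti-self-dual conformal four-manifold arises in this way \cite{Sal,PPS}.

The positively oriented $\HH^*$-invariant volume forms $v$ on $U$ correspond to the metrics $h$ in the conformal class of $N$, through
\[
\pi^*vol_h=\pm v(E_0,E_1,E_2,E_3,\cdot,\cdot,\cdot,\cdot).
\]
The next computation is related to the quaternionic Hessian of \cite{Al} and to the quotient construction of \cite{PS}.

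\begin{lemma}\label{swann}
Let $v$ correspond to $h$, and put $\xi=\frac14\eta_v$. Then $d\xi=0$ and
\begin{equation}\label{scal}
S\eta_v=8\sum_a(\xi\circ J_a)^2+\frac13\,\pi^*(Scal_h\cdot h).
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is invariant, \eqref{vol} gives $\xi(E)=1$ and $\xi(E_s)=0$, and $\xi$ is invariant by Lemma~\ref{euler}. The $\RR^+$-bundle $U/SU(2)$ is trivial, so there is a function $r>0$ with $Er=r$ and $E_sr=0$. Then $\xi-d\log r=\pi^*\alpha$ for a one form $\alpha$ on $N$. By \eqref{ip} the exact form $d\alpha$ is anti-self-dual, so it vanishes by Stokes' theorem. Thus $d\xi=0$, and $Ric^\nabla=0$ by \eqref{ip}.

The invariant distribution $\mathcal K=\bigcap_a\ker(\xi\circ J_a)$ is complementary to the fibres. We identify vector fields on $N$ with their lifts to $\mathcal K$. Let $P=\nabla\xi$, which is symmetric. Since $\xi(J_aE_b)=\epsilon_a\delta_{ab}$, we have
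\[
\nabla_XY=D_XY+\sum_a\beta_a(X,Y)E_a,\qquad \beta_a(X,Y)=-\epsilon_aP(X,J_aY),
\]
where $D$ is a torsion-free connection on $N$. Along the horizontal lift of a curve the $J_s$ give a $D$-parallel frame of $Q$, so $D$ preserves $Q$. For $X\in\mathcal K$ we have $\nabla_Xv=0$ and $\nabla_XE_a\in\mathcal K$, so $D$ also preserves $vol_h$. Hence $D$ is the Levi-Civita connection of $h$.

Using $\nabla_{E_a}Y=\nabla_YE_a=J_aY$, we find that the $\mathcal K$-component of $R(X,Y)Y$ is
\[
R^D(X,Y)Y+\sum_a\Bigl(\beta_a(Y,Y)J_aX+\bigl(\beta_a(Y,X)-2\beta_a(X,Y)\bigr)J_aY\Bigr).
\]
Its trace over $X\in\mathcal K$ vanishes, because $Ric^\nabla=0$ and $R(E_a,\cdot)=0$. This gives
\[
Ric^h(Y,Y)=6P(Y,Y)+2\sum_sP(J_sY,J_sY),\qquad Scal_h=12\tr_h(P|_{\mathcal K}).
\]
For a unit vector $Y\in\mathcal K$, the vectors $J_aY$ form an orthonormal basis of $\mathcal K$. So $S\xi=\frac1{12}Scal_h\cdot h$ on $\mathcal K$. The computation proving \eqref{flat} gives $S\xi(E,\cdot)=2\xi$. Since $S\xi$ is invariant under each $J_s$, formula \eqref{scal} follows.
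\end{proof}

Let $\Gamma$ be a group of hypercomplex automorphisms of $U$ which preserves $E$ and acts freely, properly discontinuously and cocompactly. For example, $\Gamma$ may be generated by a dilation. The group $\Gamma$ acts conformally on $N$.

We need two facts from conformal geometry. A compact conformal four-manifold other than the round sphere has compact conformal group \cite{LF}. If a compact group acts conformally on a compact four-manifold, then the conformal class contains an invariant metric of constant scalar curvature \cite{HV}.

\begin{thrm}\label{eight}
Suppose that $N$ is not conformally equivalent to the round sphere. For $M=U/\Gamma$ the following are equivalent:
\begin{itemize}
\item[a)] $c_1^{qBC}(M)>0$;
\item[b)] $N$ has positive Yamabe constant;
\item[c)] $M$ has a positive HKT-Einstein metric.
\end{itemize}
The positive Gauduchon HKT-Einstein metrics on $M$ correspond bijectively to the $\Gamma$-invariant metrics of scalar curvature $1$ in the conformal class of $N$.
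\end{thrm}

\begin{proof}
Let $h$ be $\Gamma$-invariant with $Scal_h>0$, and let $v$ be the corresponding volume form, which descends to $M$. By Lemma~\ref{swann}, $S\eta_v$ is an $\HH^*$-invariant HKT metric on $M$ whose volume form is a constant multiple of $Scal_h^2\cdot v$. If $Scal_h$ is constant, this metric satisfies \eqref{ein}, and it is Gauduchon by Theorem~\ref{main}.

Conversely, let $g$ be a Gauduchon solution of \eqref{ein}. By Theorem~\ref{main} the form $v=vol_g$ is $\HH^*$-invariant, so $g$ is given by \eqref{scal}. Comparing volume forms shows that $Scal_h$ is a positive constant. Rescaling $h$ by a constant does not change $S\eta_v$, and \eqref{scal} recovers $h$ up to such a factor. This proves the last assertion.

By the two facts quoted above, there is a $\Gamma$-invariant metric $h$ of constant scalar curvature in the conformal class. Its scalar curvature has the sign of the Yamabe constant. Hence b) implies c), and c) implies a) by \eqref{ein}.

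Finally assume a), and let $v$ correspond to this $h$. By \eqref{vol} we have $S\eta_v+Sdf>0$ for some function $f$ on $M$. At a maximum point of $f$ we have $Sdf\le0$, so $S\eta_v>0$ there. Then $Scal_h>0$ by \eqref{scal}, which is b).
\end{proof}

The hypothesis on $N$ cannot be dropped, by Proposition~\ref{pos} and Theorem~\ref{hopf} applied to $U=\HH^2\setminus\{0\}$.

The connected sum of $k$ copies of $S^1\times S^3$ has a conformally flat metric of positive scalar curvature \cite{SY}. If $\Gamma$ is generated by a dilation, then $M$ fibres over $N$ with connected fibres. In contrast with the K\"ahler case, Theorem~\ref{eight} therefore gives

\begin{cor}
For every $k$ there is a compact eight-dimensional positive HKT-Einstein manifold whose fundamental group maps onto the free group of rank $k$.
\end{cor}

\end{document}
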